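# Optimal long-distance entanglement in globally driven arrays of mechanical oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constants, how much entanglement can be created between the most distant oscillators of a uniform harmonic chain when the only control is one bounded coupling strength shared by all springs. Switching this coupling on suddenly gives entanglement that decays with distance. We prove that a shaped modulation gives any prescribed amount, at any distance and any initial temperature, in a time linear in the distance. For $N$ oscillators with fixed ends, initially in the ground state and with coupling at most $c_*$, the optimal logarithmic negativity after a time $T$ is $3\log_2(c_*T/N)+O(1)$ in the range $N\lesssim c_*T\lesssim N^2$. For free ends or a ring, the factor 3 is replaced by 1. For fixed ends we also find the optimum under thermal damping, in terms of the $Q$-factor and the temperature. The protocols come from an explicit inverse-scattering formula, and the matching limitations hold for every modulation.

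---

In 1860 Franz Melde reported that a string can be set vibrating merely by modulating its tension. The quantum counterpart of this effect is squeezing, and in an array of coupled resonators squeezing turns into entanglement. This is attractive for nano-mechanical devices, where one voltage applied to a whole array is easier to provide than control of each resonator. Eisert, Plenio, Bose, and Hartley [1] showed that a sudden global switch of the coupling entangles distant oscillators, although in the ground state only nearest neighbors are entangled [2]. They found that this entanglement falls off roughly as the inverse distance and vanishes beyond a finite range (see also [3]).

The question addressed in this letter is what the best global modulation can achieve in a long chain. Galve and Lutz [4] obtained a large improvement over the sudden switch by numerical optimal control of a ring of eight oscillators. They recognized that the even and the odd normal modes must be squeezed in conjugate directions. Their protocol squeezes first and then waits for the directions to synchronize, and they remarked that doing both at once did not seem possible. Galve [5] further studied the entanglement attainable from given mode squeezings. Parametric driving is also known to entangle two coupled oscillators at high temperature [6]. Other schemes for chains use local controls [7,8] or sequences of ideal global gates [9]. To our knowledge, neither a protocol with a guarantee for long chains nor the optimal dependence on length, time, and damping has been available in the setting of [1]. We provide both, and our protocols squeeze and synchronize simultaneously.

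The setup is that of [1,4]. With $\hbar$, the mass, and the bare frequency set to one, the Hamiltonian is

$$
H(t)=\tfrac12\left(p^Tp+q^Tq+c(t)\,q^TLq\right),\qquad 0\le c(t)\le c_*\le 1 .
\tag{1}
$$

Here $q^TLq$ is the sum of $(q_{k+1}-q_k)^2$ over all springs. We consider fixed ends ($q_0=q_{N+1}=0$), free ends, and a ring with $N$ even. The oscillators $a,b$ to be entangled are the two ends, or two opposite sites of the ring.

The distinct eigenvalues of $L$ are $\lambda_j=4\sin^2(\theta_j/2)$, with $\theta_j=\pi j/n$. The spectral projectors obey $(\Pi_j)_{aa}=(\Pi_j)_{bb}=w_j$ and $(\Pi_j)_{ab}=\pm(-1)^jw_j$, with a sign independent of $j$. The parameters are as follows.

| geometry | $n$ | $d$ | range of $j$ | $w_j$ |
|---|---|---|---|---|
| fixed ends | $N+1$ | 3 | $1,\dots,n-1$ | $(2/n)\sin^2\theta_j$ |
| free ends | $N$ | 1 | $0,\dots,n-1$ | $(2/n)\cos^2(\theta_j/2)$, except $w_0=1/n$ |
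| ring | $N/2$ | 1 | $0,\dots,n$ | $1/n$, except $w_0=w_n=1/(2n)$ |

We assume $n\ge4$ and write $j^*=\min(j,n-j)$. The weights sum to one. The exponent $d$ describes their size near the band edges:

$$
w_j\ge \frac{j^{d-1}}{n^d}\quad(1\le j\le n/2),\qquad
w_j\le \frac{20\max(1,j^*)^{d-1}}{n^d}\quad(\text{all }j).
\tag{2}
$$

Writing $\lambda_j-\lambda_k$ as a product of sines, and using $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$, gives

$$
|\lambda_j-\lambda_k|\ge 4\,|j-k|\,(j^*+k^*)/n^2 .
\tag{3}
$$

Initially the oscillators are uncoupled and thermal, with mean occupation $\bar n$. The covariance matrix is then $\nu\mathbb 1$ with $\nu=2\bar n+1$, so that $\nu=1$ is the ground state. The state remains Gaussian. The logarithmic negativity of the pair $a,b$ is $E_N=\max(0,-\log_2\mu)$, where $\mu$ is the smallest symplectic eigenvalue of its partially transposed covariance matrix [10]. The pair is separable exactly when $\mu\ge1$ [11].

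We can now state the main result, for the moment without damping. Let $\mu_*$ be the infimum of $\mu$ over all piecewise continuous modulations of duration $T$, and set $K=c_*T/n$. Throughout, $C$ denotes a universal constant that may change from line to line. *In all three geometries, for all $n\ge4$, $0<c_*\le1$, $\nu\ge1$, and $K\ge1$,*

$$
\frac{\nu}{C}\,\frac{e^{-CK/n}}{\min(K,n)^{d}}\;\le\;\mu_*\;\le\;C\nu\,\frac{e^{-K/(Cn)}}{\min(K,n)^{d}} .
\tag{4}
$$

*For $K\le1/120$ one has $\mu_*\ge\nu(1-e^{-n/4})$.*

In particular, the optimal entanglement for $1\le K\le n$ is

$$
E_N^{\max}=\max\Big(0,\;d\log_2\frac{c_*T}{n}-\log_2\nu\Big)+O(1).
\tag{5}
$$

Any prescribed negativity $E$ is therefore reached, whatever the distance, within a time $C(n/c_*)(\nu2^E)^{1/d}$. This time is optimal up to a constant factor whenever $E>0$ and $C\le\nu2^E\le n^d$. In a time of order $n/c_*$, in which the sudden switch delivers a negativity of order $1/n$, a shaped modulation delivers an amount independent of $n$. For $K\gg n$, the optimum keeps growing at a rate of order $c_*/n^2$.

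The central idea is to read the evolution backwards, which turns the creation of entanglement into the damping of a classical wave. Each normal mode obeys

$$
\ddot\xi=-\big(1+c(t)\lambda\big)\,\xi .
\tag{6}
$$

Let $M_j$ be the propagator of $(\xi,\dot\xi)$ from time $0$ to $T$ at $\lambda=\lambda_j$. The symmetric and antisymmetric combinations of the oscillators $a,b$ are uncorrelated. Their covariance matrices are, in one order or the other,

$$
\Gamma_e=2\nu\sum_{j\text{ even}}w_jM_jM_j^T,\qquad
\Gamma_o=2\nu\sum_{j\text{ odd}}w_jM_jM_j^T .
$$

A variational form of the criterion of Duan *et al.* [12] is

$$
\mu=\min_{|\det(u,v)|=1}\ \tfrac12\left(u^T\Gamma_eu+v^T\Gamma_ov\right),\qquad u,v\in\mathbb R^2 .
\tag{7}
$$

To see this, note that both sides are unchanged when the same one-mode symplectic map is applied to $a$ and $b$. We may thus take $\Gamma_e=\operatorname{diag}(\alpha_1,\alpha_2)$ and $\Gamma_o=\operatorname{diag}(\beta_1,\beta_2)$. Partial transposition exchanges the momenta of the two combinations, so $\mu=\min(\sqrt{\alpha_1\beta_2},\sqrt{\alpha_2\beta_1})$. The expression minimized in (7) is at least $\sqrt{\alpha_1\beta_2}\,|u_1v_2|+\sqrt{\alpha_2\beta_1}\,|u_2v_1|\ge\mu$. Suitably scaled coordinate vectors give equality.

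Transposing the generator of (6) is the same as conjugating it with the Pauli matrix $\sigma_x$, and transposition reverses the time ordering. Hence $\sigma_xM_j^T\sigma_x$ is the propagator for the reversed modulation $c(T-t)$. From now on $c$ denotes this reversed modulation and $M(t,\lambda)$ its propagator. Put $Y_j(t)=M(t,\lambda_j)u$ for even $j$ and $Y_j(t)=M(t,\lambda_j)v$ for odd $j$. Absorbing $\sigma_x$ into $u$ and $v$, we obtain

$$
\mu=\nu\min_{|\det(u,v)|=1}W(T),\qquad W(t)=\sum_jw_j|Y_j(t)|^2 .
\tag{8}
$$

The task is to drain the energy $W$ of one classical solution by modulating the stiffness, a problem of the kind studied by Ball and Slemrod [13].

Equation (8) also suggests the origin of the exponent $d$. Modes with $j^*\lesssim n/K$ travel too slowly to cross the chain in time $T$, and their total weight is of order $K^{-d}$. This picture is not a proof, because driving changes the dispersion relation.

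We therefore first prove the limitations, for every modulation. All we use is that $\int_0^t|c|\le A$, so they also cover negative couplings and arbitrarily strong kicks. Since $M(t,0)$ is a rotation, the Dyson series gives

$$
M(t,\lambda)=\sum_k\lambda^kM^{(k)},\qquad \|M^{(k)}\|\le A^k/k!,\qquad \|M(t,\lambda)^{\pm1}\|\le e^{A|\lambda|},
$$

for complex $\lambda$ and in the operator norm. Thus $I_u(\lambda)=u^TM^TMu$ is an entire function with $I_u(0)=|u|^2$ and $|I_u(\lambda)|\le|u|^2e^{2A|\lambda|}$. For real $\lambda$ we have $I_uI_v\ge1$, because $\det M=1$.

For short times we use the usual light-cone argument (compare [14]). Write

$$
W=\tfrac12\sum_jw_j(I_u+I_v)(\lambda_j)+\tfrac12\sum_j(-1)^jw_j(I_u-I_v)(\lambda_j).
$$

The first term is at least $1$, and also at least $\frac12(|u|^2+|v|^2)e^{-8A}$. In the second term, all Taylor coefficients of order $k<n-2$ drop out, since $(L^k)_{ab}=0$. Its modulus is therefore at most $\frac12(|u|^2+|v|^2)$ times $\sum_{k\ge n-2}(8A)^k/k!\le e^{8eA-n+2}$. As $8(1+e)<30$ and $n-2\ge n/2$,

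$$
W\ge1-e^{-n/4}\qquad\text{whenever }A\le n/120 .
\tag{9}
$$

For longer times, put $A=Kn$, $C_0=32e\pi^2$, and $P=\lfloor n/(C_0K)\rfloor$. Suppose first that $P\ge5$. Call a pair of indices $(2i-1,2i)$, with $1\le i\le P$, *good* if both of its modes have $|Y_j|^2<1/2$. In a good pair, $I_u<1/2$ at the even eigenvalue. At the odd eigenvalue $I_v<1/2$, and hence $I_u>2$.

Set $I_0=1/2$ if $|u|\ge1$, and $I_0=2$ otherwise. Every good pair encloses its own zero of $I_u-I_0$, and $|I_u(0)-I_0|\ge(|u|^2+I_0)/3$. All these zeros lie in the disc $|\lambda|\le\ell=(2\pi P/n)^2$. Jensen's formula on the circle of radius $e\ell$ bounds their number by

$$
2eA\ell+\ln3\le P/4+\ln3\le P/2 .
$$

So at least $P/2$ distinct modes with $1\le j\le2P$ have $|Y_j|^2\ge1/2$. By (2),

$$
W\ge\frac1{2d}\Big(\frac{P}{2n}\Big)^d\ge\frac{1}{2d}\,(4C_0K)^{-d}.
$$

If instead $P<5$, then $n\le5C_0\min(K,n)$. Keeping only the modes $j=1,2$ and using $|u||v|\ge1$, we find

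$$
W\ge2n^{-d}|Y_1||Y_2|\ge2n^{-d}e^{-A(\lambda_1+\lambda_2)}\ge 2n^{-d}e^{-5\pi^2K/n}.
$$

The two cases together prove the lower bound in (4).

Let us now turn to the protocol. It rests on the following damping lemma, which acts on many modes at once and has constants independent of their number.

*Let $0\le\lambda_-<\lambda_+\le\infty$, and let $\lambda_j$, $j\in S$, be finitely many distinct points of $(\lambda_-,\lambda_+)\cap[0,4]$. Suppose that numbers $m_j>0$ satisfy*

$$
m_j\ge\frac{3\pi}{|\lambda_j-\lambda_k|}\quad(k\in S,\ k\ne j),\qquad
\sum_{j\in S}\frac1{m_j|\lambda_j-\lambda_\pm|}\le\epsilon:=\frac1{300}.
\tag{10}
$$

*Then for any nonzero initial vectors $Y_j(0)$ there is a smooth modulation $c:[0,\infty)\to[c_*/4,c_*]$ such that*

$$
\int_0^\infty|Y_j(t)|^2\,dt\le\frac{26\,m_j}{c_*}\,|Y_j(0)|^2\qquad(j\in S),
\tag{11}
$$

$$
\|M(t,\lambda)\|^2\le6\qquad\big(t\ge0,\ \lambda\in[0,4]\setminus(\lambda_-,\lambda_+)\big).
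\tag{12}
$$

The proof has three steps. We construct a Schrödinger potential for which all the selected solutions decay, bound its propagator at other energies, and convert it into a modulation. The algebra is the known binary, or generalized Bäcklund–Darboux, transformation [15], which produces potentials of von Neumann–Wigner type [16]. The conversion is the Liouville transformation, used in this form for the Camassa–Holm equation [17] and related to Ermakov-based pulse design [18]. What we add are the uniform estimates.

By linearity we may assume $|Y_j(0)|=1$, and we write $Y_j(0)=(y_{0j},y'_{0j})$. Put

$$
\bar c=c_*/2,\quad z_j=1+\bar c\lambda_j\in(1,3],\quad z_\pm=1+\bar c\lambda_\pm,\quad \tau_j=m_j/\bar c .
$$

Let $D$ and $\tau$ be the diagonal matrices with entries $z_j$ and $\tau_j$. Since $z_j-z_-\le2$, condition (10) implies $\sum_j\tau_j^{-1}\le2\epsilon$. Define a real symmetric matrix $F$ by

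$$
F_{jj}=\tau_j,\qquad F_{jk}=-\frac{y_{0j}y'_{0k}-y'_{0j}y_{0k}}{z_j-z_k}\quad(j\ne k).
$$

The weighted Hilbert inequality of Montgomery and Vaughan [19] states that, for distinct real $z_j$ and complex $\zeta_j$,

$$
\Big|\sum_{j\ne k}\frac{\zeta_j\bar\zeta_k}{z_j-z_k}\Big|\le\frac{3\pi}2\sum_j\frac{|\zeta_j|^2}{\min_{k\ne j}|z_j-z_k|}.
$$

For $\zeta_j=\alpha_j(y_{0j}+iy'_{0j})$ with real $\alpha_j$, the left side equals $|\alpha^T(F-\tau)\alpha|$. The first condition in (10) therefore gives

$$
\tfrac12\tau\le F\le\tfrac32\tau .
\tag{13}
$$

Let $\eta_0=y_0^TF^{-1}y_0$, and let $X$ be the matrix with the two columns $y_0$ and $y_0'+\eta_0y_0$. Let the vector $\psi(x)$ solve $\psi''=-D\psi$, with $\Psi=(\psi,\psi')$ starting from $\Psi(0)=F^{-1}X$. The components of $\psi$ are simply sinusoids. Define

$$
G(x)=F^{-1}+\int_0^x\psi\psi^T,\qquad y=G^{-1}\psi,\qquad \eta=\psi^Ty,\qquad V=-2\eta' .
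\tag{14}
$$

With $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, we have

$$
[D,G]=\Psi J\Psi^T=\psi\psi'^T-\psi'\psi^T .
\tag{15}
$$

At $x=0$ this follows from $[D,F]=-XJX^T$, and both sides have the derivative $[D,\psi\psi^T]$.

Differentiating $Gy=\psi$ gives $Gy'=\psi'-\eta\psi$, so $y$ has the initial data $y_0,y_0'$. By (15), $D\psi=GDy+(\psi'^Ty)\psi-\eta\psi'$. A second differentiation then gives $Gy''=-GDy-2\eta'\psi$, that is, $y_j''=(V-z_j)y_j$. Finally, $(G^{-1})'=-yy^T$ and $G>0$, so

$$
\int_0^\infty y_j^2\,dx\le F_{jj}=\tau_j .
\tag{16}
$$

For the second step, take a real $z\notin(z_-,z_+)$ and put $R=(D-z)^{-1}$. Given a solution of $\phi''=-z\phi$, let $g=R(\psi\phi'-\psi'\phi)$. Then $g'=\psi\phi$ and $y^TDg=z\,y^Tg+\eta\phi'-(y^T\psi')\phi$. Consequently $\tilde\phi=\phi-y^Tg$ satisfies

$$
\tilde\phi'=\phi'-\eta\phi-y'^Tg,\qquad
\tilde\phi''=-z\phi-y''^Tg-(y'^T\psi+\eta')\phi-\eta\phi'=(V-z)\tilde\phi .
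$$

In matrix form, $(\tilde\phi,\tilde\phi')^T=ZB\,(\phi,\phi')^T$, where

$$
Z=\begin{pmatrix}1&0\\-\eta&1\end{pmatrix},\qquad B(x,z)=\mathbb 1-\Psi^TG^{-1}R\Psi J .
$$

Equation (15) gives $G^{-1}R-RG^{-1}=-RG^{-1}\Psi J\Psi^TG^{-1}R$. With $\Xi=RG^{-1}\Psi$, this yields

$$
R\Psi=G\,\Xi\,JBJ^{-1},\qquad \partial_zB=-\Xi^TG\,\Xi\,J\,B .
\tag{17}
$$

The generator in the second equation is traceless, and $B\to\mathbb 1$ as $z\to\pm\infty$. Hence $\det B=1$ and $JB^{-1}J^{-1}=B^T$. The first equation becomes $\Xi=G^{-1}R\Psi B^T$, so that also

$$
\partial_zB=-B\,\Psi^TRG^{-1}R\Psi\,J .
\tag{18}
$$

We integrate these equations in $z$, starting from infinity. Let $\kappa(z)=\sum_j\tau_j^{-1}(z_j-z)^{-2}$. By (10), its integral over each of the half-lines $z\le z_-$ and $z\ge z_+$ is at most $\epsilon$.

By (13), $\eta_0\le4\epsilon$, so each row of $X$ has squared norm at most $(1+4\epsilon)^2<1.03$. At $x=0$ we have $\Xi=RX$, and therefore $\operatorname{tr}\Xi^TG\,\Xi\le2.06\,\kappa$. Gronwall's inequality and the two equations (17) give

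$$
\|B(0,z)\|\le e^{3\epsilon},\qquad
\operatorname{tr}\Psi(0)^TRFR\,\Psi(0)\le2.06\,e^{6\epsilon}\kappa\le3\kappa .
$$

For $x>0$ we use $G^{-1}\le F$ and the conservation of $z_j\psi_j^2+\psi_j'^2$. The latter shows that the rows of $\Psi$ obey $|\Psi_j(x)|^2\le3|\Psi_j(0)|^2$ and $\psi_j(x)^2\le|\Psi_j(0)|^2$. Applying both sides of (13), we get

$$
\operatorname{tr}\Psi^TRG^{-1}R\Psi\le\frac92\sum_j\frac{\tau_j|\Psi_j(0)|^2}{(z_j-z)^2}\le27\kappa,
$$

$$
0\le\eta\le\frac32\sum_j\tau_j|\Psi_j(0)|^2\le3\operatorname{tr}X^TF^{-1}X\le13\epsilon .
$$

Thus $\|B(x,z)\|\le e^{27\epsilon}$ by (18), and $\|Z(x)\|\le e^{13\epsilon}$.

The propagator of $y''=(V-z)y$ is

$$
U(x,z)=Z(x)B(x,z)U_0(x,z)B(0,z)^{-1}Z(0)^{-1},
$$

where $U_0$ is the propagator for $V=0$. For $z\ge1$ we have $\|U_0\|\le\sqrt z$. A $2\times2$ matrix of unit determinant has the same norm as its inverse. Adding the exponents $13+27+3+4<50$, we conclude that

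$$
\|U(x,z)\|\le e^{50\epsilon}\sqrt z\qquad\big(x\ge0,\ z\ge1,\ z\notin(z_-,z_+)\big).
\tag{19}
$$

For the third step, note that $z=1$ is covered by (19). Let $f=U_{11}(x,1)+iU_{12}(x,1)$ and $\rho=|f|$. Since $\operatorname{Im}\bar ff'=1$, we have $\rho>0$ and $\rho''=(V-1)\rho+\rho^{-3}$. Also $\rho(0)=1$ and $\rho'(0)=0$. The modulation is given in parametric form by

$$
t=\int_0^x\rho^{-2},\qquad c=\bar c\,\rho^4 .
\tag{20}
$$

If $y$ is any scalar solution of $y''=(V-z)y$ with $z=1+\bar c\lambda$, then $\xi=y/\rho$ satisfies

$$
\dot\xi=\rho y'-\rho'y,\qquad \ddot\xi=\rho^2(\rho y''-\rho''y)=-(1+c\lambda)\xi .
$$

This is (6). Therefore

$$
M(t,\lambda)=\Lambda(x)\,U(x,z),\qquad \Lambda=\begin{pmatrix}\rho^{-1}&0\\-\rho'&\rho\end{pmatrix},\qquad\Lambda(0)=\mathbb 1 .
$$

As $M(t,0)$ is a rotation, $\|\Lambda\|=\|U(x,1)\|\le e^{50\epsilon}$. It follows that $\rho^{\pm4}\le e^{2/3}<2$. So $t$ ranges over $[0,\infty)$, and $c_*/4\le c\le c_*$. Moreover, (19) gives $\|M\|^2\le3e^{2/3}<6$, which is (12).

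For the selected modes, (16) gives $\int\xi_j^2\,dt=\int y_j^2\rho^{-4}dx\le2\tau_j$. Since $\xi_j^2$ is integrable, there are arbitrarily late times at which $\xi_j\dot\xi_j\le0$. Integrating by parts up to such times and using $1+c\lambda_j\le5$, we get $\int\dot\xi_j^2\,dt\le\frac12+10\tau_j$. As $\tau_j\ge1$, the sum of the two integrals is at most $13\tau_j$. This is (11), and the lemma is proved.

We now apply the lemma to the chain, taking for $u,v$ the two coordinate vectors, so that all $|Y_j(0)|=1$. In a first stage we fix an integer $h\ge1$ and damp the modes in $S=\{j:h<j<n-h\}$. We choose $\lambda_-=\lambda_h$, $\lambda_+=\lambda_{n-h}$, and

$$
m_j=1500\,\frac{n^2}{j^*}\,\chi(s_j),\qquad s_j=\frac{j^*-h}{h},\qquad \chi(s)=\max(s,1/s)^{1/5}.
$$

The function $\Phi(s)=1/(s\chi(s))=\min(s^{-4/5},s^{-6/5})$ is decreasing and has integral $10$ over $(0,\infty)$. Hence $\sum_{l\ge1}\Phi(l/h)\le10h$.

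The first condition in (10) follows from (3). Equation (3) also gives $|\lambda_j-\lambda_\pm|\ge4j^*(j^*-h)/n^2$, and each value of $j^*$ occurs at most twice. The sum in (10) is therefore at most

$$
\frac{2}{6000\,h}\sum_{l\ge1}\Phi(l/h)\le\frac1{300}.
$$

Let $t_h=39000\,n^2/(c_*h)$. By (11) and (12), the average of $|Y_j(t)|^2$ over $[0,t_h]$ is at most $r_j|Y_j(0)|^2$, where

$$
r_j=\frac{\chi(s_j)}{1+s_j}\quad(j\in S),\qquad r_j=6\quad(j\notin S).
$$

For any weights $\alpha_j\ge0$, there is thus an instant $t\le t_h$ at which $\sum_j\alpha_j|Y_j(t)|^2\le\sum_j\alpha_jr_j|Y_j(0)|^2$. We stop there and apply the lemma afresh to the vectors reached. Four such rounds, with weights $w_jr_j^3$, $w_jr_j^2$, $w_jr_j$, and $w_j$ in this order, lead to $W\le\sum_jw_jr_j^4$.

At most $4h$ modes lie outside $S$. For those inside, $(1+s)^{d-5}\chi(s)^4\le\Phi(s)$ because $d\le3$. Using (2), we obtain

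$$
W\le\big(80\cdot6^4+400\big)\,(h/n)^d .
\tag{21}
$$

If $S$ is empty, (21) holds without any driving. The choice $h=\lceil312000\,n/K\rceil$ makes $4t_h\le T/2$, and gives $W\le W_1:=C\min(K,n)^{-d}$.

In the second stage we damp all modes with $j\ge1$, taking $\lambda_-=0$, $\lambda_+=\infty$, and $m_j=150n^2$. These eigenvalues are at least $4/n^2$ apart and obey $\lambda_j\ge4j^2/n^2$, so (10) holds. By (11), a round of duration at most $7800\,n^2/c_*$ halves $\sum_{j\ge1}w_j|Y_j|^2$. The mode $j=0$, if present, only rotates.

The remaining time allows $k=\lfloor K/(15600\,n)\rfloor$ rounds. After them, the even modes contribute at most $W_1$ to $W$, and the odd modes at most $2^{-k}W_1$. Any unused time is spent at $c=0$, which leaves both contributions unchanged. Rescaling $u$ and $v$ by reciprocal factors in (8) gives $\mu\le2\nu\,2^{-k/2}W_1$. This proves the upper bound in (4). The modulation to be applied in the laboratory is the time reverse of the one just constructed.

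A real array is also subject to decoherence. We couple each oscillator to its own Markovian thermal bath, with occupation $\bar n$ and energy decay rate $1/Q$. This is the standard quantum-optical model, rather than the discretized Ohmic bath used in [1]. It adds the term $-(\Gamma-\nu\mathbb 1)/Q$ to the equation of motion of the covariance matrix $\Gamma$. Solving this linear equation and using (7), we find that (8) is replaced by

$$
\mu=\nu\min_{|\det(u,v)|=1}\left[e^{-T/Q}\,W(T)+\frac1Q\int_0^Te^{-t/Q}\,W(t)\,dt\right].
\tag{22}
$$

Here $W$ is the same undamped classical energy as before. Let $\mu_Q$ be the infimum of $\mu$ over all modulations and all durations, and put $\delta=n/(c_*Q)$. *For a chain with fixed ends,*

$$
\nu\,(1-e^{-n/4})(1-e^{-\delta/120})\;\le\;\mu_Q\;\le\;\nu\min(1,\,15600\,\delta).
\tag{23}
$$

*The lower bound holds in all three geometries.*

For the lower bound, observe that the bracket in (22) is an average of $W$ over times in $[0,T]$. The times $t\le n/(120c_*)$ carry a weight of at least $1-e^{-\delta/120}$, and (9) applies to all of them.

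For the upper bound, the choice $c=0$ gives $\mu=\nu$. To do better we apply the lemma once, to all $N$ modes, with $\lambda_-=0$, $\lambda_+=\infty$, and $m_j=300/w_j$. The first condition in (10) follows from (3) and $w_j\le2\pi j^*/n^2$. The second follows from $\sum_jw_j/\lambda_j=(n-1)/n$. With coordinate vectors $u,v$, equation (11) gives

$$
\int_0^\infty W\,dt\le7800\,N/c_* .
$$

There is thus a $T\le Q$ with $W(T)\le7800\,\delta$. Each of the two terms in (22) is then at most $7800\,\delta$, which proves (23).

For $n\le c_*Q$, the best entanglement between the ends of the damped chain is consequently

$$
E_N^{\max}=\max\Big(0,\;\log_2\frac{c_*Q}{(2\bar n+1)\,n}\Big)+O(1).
\tag{24}
$$

The ends can be entangled whenever $n<c_*Q/(15600\,\nu)$. If $\nu\ge2$ and $n\ge400\,c_*Q/\nu$, the left side of (23) exceeds one, and they remain separable under every modulation. For $\nu\ge2$ the maximal range is therefore of order $c_*Q/\nu$. A higher temperature can be compensated by a proportionally higher $Q$-factor.

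Detecting this entanglement does not require the full covariance matrix. With the coordinate vectors $u,v$ taken in the appropriate order, the quantity made small by the first stage and by the damped protocol is

$$
\tfrac12\left[\langle(q_a-q_b)^2\rangle+\langle(p_a+p_b)^2\rangle\right].
$$

This is the witness already suggested in [1]. Without damping, switching the coupling off at time $T$ preserves the entanglement. In a ring, translation invariance implies that all $N/2$ opposite pairs are entangled equally by the same pulse.

In this letter we have found the optimal scaling of the entanglement that a single global coupling can create across a harmonic chain, as a function of length, time, and temperature, and for fixed ends also of the $Q$-factor. The decay with distance seen after a sudden switch can be removed entirely, in a time of the order needed to cross the chain. The constants in our proofs are large and have not been optimized, so the bounds are scaling laws rather than design values for short arrays. The protocols also assume a uniform harmonic chain with known parameters. Their sensitivity to disorder, anharmonicity, and pulse errors remains to be studied.

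---

[1] J. Eisert, M. B. Plenio, S. Bose, and J. Hartley, Phys. Rev. Lett. **93**, 190402 (2004); quant-ph/0311113.

[2] K. Audenaert, J. Eisert, M. B. Plenio, and R. F. Werner, Phys. Rev. A **66**, 042327 (2002).

[3] M. B. Plenio, J. Hartley, and J. Eisert, New J. Phys. **6**, 36 (2004).

[4] F. Galve and E. Lutz, arXiv:0806.0477.

[5] F. Galve, arXiv:1101.2167.

[6] F. Galve, L. A. Pachón, and D. Zueco, Phys. Rev. Lett. **105**, 180501 (2010).

[7] M. G. Genoni, A. Serafini, M. S. Kim, and D. Burgarth, arXiv:1110.5584.

[8] L. F. Buchmann, K. Mølmer, and D. Petrosyan, arXiv:1710.03145.

[9] G. A. Paz-Silva, S. Rebic, J. Twamley, and T. Duty, arXiv:0806.0194.

[10] G. Vidal and R. F. Werner, Phys. Rev. A **65**, 032314 (2002).

[11] R. Simon, Phys. Rev. Lett. **84**, 2726 (2000).

[12] L.-M. Duan, G. Giedke, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. **84**, 2722 (2000).

[13] J. M. Ball and M. Slemrod, Commun. Pure Appl. Math. **32**, 555 (1979).

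[14] M. Cramer, A. Serafini, and J. Eisert, arXiv:0803.0890.

[15] Identity (15) and the transfer matrix $B$ are standard in A. Sakhnovich's generalized Bäcklund–Darboux transformation. See A. Kostenko, A. Sakhnovich, and G. Teschl, arXiv:1010.4902. For the binary Darboux transformation with embedded eigenvalues, see A. Rybkin, arXiv:2112.08574.

[16] J. von Neumann and E. Wigner, Phys. Z. **30**, 465 (1929); B. Simon, Proc. Amer. Math. Soc. **125**, 203 (1997); S. Richard, J. Uchiyama, and T. Umeda, arXiv:1502.07107.

[17] A. Constantin, Proc. R. Soc. Lond. A **457**, 953 (2001).

[18] X. Chen, A. Ruschhaupt, S. Schmidt, A. del Campo, D. Guéry-Odelin, and J. G. Muga, Phys. Rev. Lett. **104**, 063002 (2010).

[19] H. L. Montgomery and R. C. Vaughan, J. London Math. Soc. (2) **8**, 73 (1974).
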